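\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\link}{Link}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Wr}{Wr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bS}{\boldsymbol{S}}
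\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Spectral flow for magnetic links by reflection]{Spectral flow for magnetic links by reflection in a Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raising the flux on one component of a magnetic link from $0$ to $2\pi$ produces a loop of Dirac operators on the three-sphere. We give a short proof of the formula of Portmann, Sok and Solovej for its spectral flow. An explicit operator core reduces the analysis to one norm-resolvent limit, and the value of the spectral flow is then fixed by the reflection in a Seifert surface. The formula was originally proved for unknotted components. The present argument applies to every knot, which confirms a conjecture of Sok and Solovej.
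\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic link is a magnetic field on $\S^3$ concentrated on finitely many disjoint closed curves, each of which carries a flux in the manner of an Aharonov--Bohm solenoid. Portmann, Sok and Solovej attached a self-adjoint Dirac operator to such a field in \cite{PSS1}. The operator returns to itself when one of the fluxes increases by $2\pi$. In \cite{PSS2} they computed the spectral flow of this loop, provided that the curve in question is unknotted.

Their answer contains the writhe of the curve. This is the number
\[
\Wr=\frac1{4\pi}\oint\!\!\oint\frac{\cip{\d r_1\times\d r_2}{r_1-r_2}}{|r_1-r_2|^3},
\]
where both integrals run over the image of the curve under an orientation preserving stereographic projection. We give a shorter proof of their formula, in which the knot type plays no role.

\subsection{Overview}
Spectral flow goes back to Atiyah, Patodi and Singer \cite{APS}. We use Phillips' definition \cite{Ph}, which counts eigenvalues in small windows around zero. The loops considered here are not norm-resolvent continuous, since eigenfunctions concentrate on the knot as its flux approaches $2\pi$. Following \cite{PSS2}, they are treated in the weaker topologies of Wahl \cite{Wa}.

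The proof in \cite{PSS2} starts from a compactness theorem and a continuity theorem of \cite{PSS1}, both for moving links. It then analyses the concentrating eigenfunctions, constructs continuous projections that separate them from the others, and computes the flow around the points of discontinuity. Finally, an isotopy carries the unknot, accompanied by an auxiliary circle, to a round circle, for which \cite{PSS1} excludes zero modes.

Knotted curves were left open there. Sok and Solovej \cite{SS} later related the flow of a cable knot to that of its base, which settles iterated torus knots. They conjectured that the flow never depends on the knot type. We know of no other work on this question.

\subsection{Main results}
Let $\gamma=\gamma_1\cup\dots\cup\gamma_K$ be a link. Let $\beta$ be the sum of a smooth field $\d A$ and of the fluxes $2\pi\alpha_k$ on the knots $\gamma_k$, where $\ua=(\alpha_1,\dots,\alpha_K)\in[0,1)^K$. The Dirac operator $\cD_{\ua}$ of this field is recalled in Section~\ref{sec:dirac}. Through $\gamma_1$ passes the flux
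\[
\Phi_\beta(\gamma_1)=\int_{\gamma_1}A+2\pi\sum_{k\ge2}\alpha_k\link(\gamma_1,\gamma_k).
\]
We let $\alpha_1$ run through $[0,1]$, with $1$ identified with $0$, and keep everything else fixed. Bump-continuity, the condition under which \cite{PSS2} defines the spectral flow, is recalled in Section~\ref{sec:defsf}.

\begin{theorem}\label{thm:main}
Let $\gamma_1$ be of any knot type. The loop $(\cD_{\ua})_{\alpha_1\in[0,1]}$ is bump-continuous if and only if $\frac12(1-\Wr(\gamma_1))-\frac1{2\pi}\Phi_\beta(\gamma_1)\notin\Z$. In that case
\[
\Sf\big((\cD_{\ua})_{\alpha_1\in[0,1]}\big)=\Big\lfloor\frac12\big(1-\Wr(\gamma_1)\big)-\frac1{2\pi}\Phi_\beta(\gamma_1)\Big\rfloor .
\]
\end{theorem}

For an unknot this is \cite[Theorem~1]{PSS2}. For $K=1$ and $A=0$ it is the conjecture of \cite{SS}. The proof has three steps, and the link never moves.

\begin{enumerate}
\item The operator has a core consisting of an explicit scalar function times a space of smooth spinors that does not depend on the fluxes. With this core, a compactness argument shows that $\cD_{\ua}$ converges, as $\alpha_1\to1$, to the direct sum of the initial operator and an operator $\cT$ on $\gamma_1$ (Theorem~\ref{thm:cont}). The spectrum of $\cT$ is proportional to $\Z+\nu$, where $\nu$ is the number in the floor bracket.
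\item We keep the eigenvalues of $\cT$ at the endpoint $\alpha_1=1$. The resulting path of spectra is always continuous, so there are no critical points to avoid. Its flow minus $\lfloor\nu\rfloor$ is invariant under deformations (Proposition~\ref{prop:deform}).
\item Near a Seifert surface, we deform the operator until it anticommutes with an antiunitary reflection. Then $\nu=\frac12$ and the flow vanishes (Proposition~\ref{prop:reflect}).
\end{enumerate}

The effective operator $\cT$ and its spectrum, the profile of the concentrating states, and the plan of deforming to a case with zero flow are due to \cite{PSS2}. The comparison with a cylindrical model, including versions of \eqref{eq:split} and \eqref{eq:weight}, is due to \cite{PSS1}. We prove what we need of these facts. From the two papers we take only the definition of the self-adjoint operator $\cD_{\ua}$. We do not treat simultaneous concentration on several knots, which is studied in \cite{PSS2} but is not needed for Theorem~\ref{thm:main}.

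Several other ingredients are classical. The scalar factor is that of Aharonov and Casher \cite{AC}. Deriving spectral convergence from compactness and test vectors is the method of discrete convergence \cite{St}. That an orientation reversing symmetry forces a symmetric spectrum is familiar from \cite{APS}, and the matrix \eqref{eq:U} is an antilinear variant of the cut-and-paste device behind relative index theorems \cite{GL,Bu}.

\subsubsection*{\bf Convention:}
Knots are smooth and oriented. Seifert surfaces are smooth, compact, connected and oriented. Vectors and one-forms are identified by the round metric. We write $\cH=L^2(\S^3)^2$, and $e_\pm$ for the standard basis of $\C^2$. Spectra are counted with multiplicity.

\section{Dirac operators with magnetic fields on links}\label{sec:dirac}

\subsection{Magnetic links}
Fix a positive orthonormal frame $(E_1,E_2,E_3)$ of $\S^3$. Spinors are $\C^2$-valued functions, and $\sigma(\omega)=\sum_a\omega(E_a)\sigma_a$ with the Pauli matrices $\sigma_a$. The Levi-Civita connection and its lift to spinors are both written $\nabla$. The free Dirac operator is $D=\sigma(-i\nabla)$.

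Choose Seifert surfaces $S_k$ with $\partial S_k=\gamma_k$, each transverse to the other knots. Along $\gamma_k$ we have the positive orthonormal Seifert frame $(\bT,\bS,\bN)$. Here $\bT$ is the tangent of the knot, $\bS$ points into $S_k$, and $\bN$ is the normal of $S_k$.

The minimal operator acts as $D+\sigma(A)$ off the surfaces. Its domain consists of the spinors that are $H^1$ off the surfaces and satisfy
\begin{equation}\label{eq:jump}
\psi|_{(S_k)_+}=e^{-2\pi i\alpha_k}\psi|_{(S_k)_-},
\end{equation}
where $\bN$ points to the $+$ side. It is the closure of its restriction to spinors vanishing near $\gamma$. Extend $\bT$ to a tubular neighbourhood of $\gamma$ by radial parallel transport. The operator $\cD_{\ua}$ is the restriction of the adjoint of the minimal operator to those $\psi$ for which $(1+\sigma(\bT))\psi$, cut off near $\gamma$, lies in the minimal domain. It is self-adjoint \cite{PSS1}.

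\subsection{Seifert frames and local coordinates}\label{sec:coord}
Consider one knot $\gamma_k$, of length $\ell$, and write $S=S_k$. Attach a thin exterior collar to $S$ to obtain a surface $\Sigma\supset S$ without boundary. Normal geodesics identify a neighbourhood $\cN$ of $S$ with a product $\Sigma\times(-y_0,y_0)$, whose second coordinate we call $y$.

Near $\gamma_k$, give the point $\exp^\Sigma_{\gamma_k(s)}(x\bS(s))$ of $\Sigma$ the coordinates $(s,x)$, where $s$ is arclength. Extend $x$ smoothly to $\Sigma$ so that it is positive in the interior of $S$ and negative outside $S$. Put $z=x+iy=\rho e^{i\theta}$. Then $(s,x,y)$ are coordinates in a tube around $\gamma_k$, and $(\partial_s,\partial_x,\partial_y)=(\bT,\bS,\bN)$ on the knot.

Take $\zeta\in C_c^\infty(\cN;[0,1])$, even in $y$ and equal to $1$ near $S$, and set
\[
w_k=\zeta z+\zeta-1\in C^\infty(\S^3),\qquad \vartheta_k=\arg w_k\in[0,2\pi).
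\]
The function $w_k$ equals $z$ near $S$, vanishes exactly on $\gamma_k$, and takes values in $[0,\infty)$ exactly on $S$. Hence $\vartheta_k$ jumps only across $S$, from $2\pi$ on the $-$ side to $0$ on the $+$ side. The form $\d\vartheta_k:=\Im(\d w_k/w_k)$ is smooth off $\gamma_k$. Counting the jumps along $\gamma_j$ gives $\int_{\gamma_j}\d\vartheta_k=2\pi\link(\gamma_j,\gamma_k)$ for $j\ne k$. We abbreviate $\ua\cdot\vartheta=\sum_k\alpha_k\vartheta_k$.

On $\Sigma$ near $\gamma_k$, choose an orthonormal frame $(\be_1,\be_2,\be_3)$ that extends $(\bS,\bN,\bT)$ and has $\be_2$ normal to $\Sigma$. There is a smooth $SU(2)$-valued function $\Xi(s,x)$, $s\in\R$, with $\Xi^*\sigma(\be_a)\Xi=\sigma_a$. We regard $\Xi$ as independent of $y$ and extend the $\be_a$ to the tube by the same relation. Lemma~\ref{lem:frame} in the appendix shows that $\Xi(s+\ell,x)=-\Xi(s,x)$.

Write the volume form as $m\,\d s\,\d x\,\d y$. The \emph{local form} of a spinor $\psi$ in the tube is
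\begin{equation}\label{eq:local}
u=m^{1/2}e^{-i\ua\cdot\vartheta}\,\Xi^*\psi .
\end{equation}
It is antiperiodic in $s$, and the map $\psi\mapsto u$ is isometric into $L^2([0,\ell]\times\C)^2$. We fix a smooth cut-off $\chi=\chi(\rho)\in[0,1]$, equal to $1$ for $\rho\le\delta$ and supported in $\rho<2\delta$. Any sufficiently small $\delta$ will do.

\subsection{Dirac operators}
We need a little room for deformations. For a first order differential operator $L$, define its symbol by $[L,f]=-i\sigma_L(\d f)$. Call $L$ \emph{admissible} if it is a symmetric elliptic operator on $C^\infty(\S^3)^2$ with smooth coefficients and $\sigma_L=\sigma$ at the points of $\gamma$. A \emph{segment} is a family $L_t=(1-t)L_0+tL_1$, $t\in[0,1]$, of admissible operators.

Off the surfaces, and in the local form \eqref{eq:local}, an admissible $L$ becomes
\begin{equation}\label{eq:Lloc}
\begin{gathered}
-i\sum_{\mu\in\{s,x,y\}}B^\mu(\partial_\mu+i\alpha_k\partial_\mu\theta)+Q,\\
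(B^s,B^x,B^y)=(\sigma_3,\sigma_1,\sigma_2)+O(\rho).
\end{gathered}
\end{equation}
The matrices $B^\mu=(B^\mu)^*$ and $Q$ are smooth in the whole tube and independent of $\alpha_k$. The other fluxes enter only through the terms $\alpha_j\Xi^*\sigma_L(\d\vartheta_j)\Xi$ in $Q$. Define
\begin{gather*}
\cC=\{\phi\in C^\infty(\S^3)^2:\ \sigma(\bT)\phi=-\phi\text{ on }\gamma\},\\
W_{\ua}=\prod_k\overline w_k^{\,-\alpha_k}:=e^{i\ua\cdot\vartheta}\prod_k|w_k|^{-\alpha_k}.
\end{gather*}
The elements of $W_{\ua}\,\cC$ are square integrable and satisfy \eqref{eq:jump}. Off the surfaces,
\begin{equation}\label{eq:LW}
L(W_{\ua}\phi)=W_{\ua}\Big(L\phi+i\sum_k\alpha_k\frac{\sigma_L(\d\overline w_k)\phi}{\overline w_k}\Big).
\end{equation}
The bracket is bounded for $\phi\in\cC$, because $(\sigma_1-i\sigma_2)e_-=0$ makes each numerator vanish on the corresponding knot. So \eqref{eq:LW} defines an operator in $\cH$.

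\begin{theorem}[Self-adjointness]\label{thm:sa}
Let $L$ be admissible and $\ua\in[0,1)^K$. Then $L$ is essentially self-adjoint on $W_{\ua}\,\cC$, and its closure $H(L,\ua)$ has compact resolvent. Moreover:
\begin{enumerate}
\item $H(D+\sigma(A),\ua)=\cD_{\ua}$.
\item If $\alpha_k=0$, the operator is unchanged when $\gamma_k$ is deleted from the link, and the elements of $W_{\ua}\,\cC$ vanishing near $\gamma_k$ form a core.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofs}.

\section{Continuity of Dirac operators}

\subsection{The effective operator on the knot}
In this section the coordinates refer to $\gamma_1$, and $\ua=(\alpha_1,\ua')$. With the coefficients of \eqref{eq:Lloc}, put $j^\mu=\cip{e_-}{B^\mu e_-}$ and
\begin{equation}\label{eq:p}
p(s)=\Big[\Re\cip{e_-}{Qe_-}+\tfrac12(\partial_xj^y-\partial_yj^x)\Big]_{z=0}.
\end{equation}
The \emph{effective operator} is $\cT=\cT(L,\ua')=i\partial_s+p$ in $L^2([0,\ell])$, with the boundary condition $f(\ell)=-f(0)$. Its eigenfunctions are $\exp(-i\int_0^s(\lambda-p))$. Its eigenvalues are therefore simple, and
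\begin{equation}\label{eq:specT}
\spec\cT=\frac{2\pi}\ell(\Z+\nu),\qquad \nu=\nu(L,\ua'):=\frac12+\frac1{2\pi}\int_0^\ell p\,\d s .
\end{equation}

\begin{proposition}[The effective spectrum]\label{prop:nu}
We have
\[
\nu(D+\sigma(A),\ua')=\tfrac12(1-\Wr(\gamma_1))-\tfrac1{2\pi}\Phi_\beta(\gamma_1).
\]
\end{proposition}

\begin{proof}
The potentials contribute $-(A+\sum_{k\ge2}\alpha_k\d\vartheta_k)(\bT)$ to $p$, and the integral of this is $-\Phi_\beta(\gamma_1)$. Let $\tau=\cip{\nabla_{\bT}\bS}{\bN}$. By Lemma~\ref{lem:frame}, it remains to show that $D$ contributes $\tau/2$. With $\omega_{bc}(X)=\cip{\nabla_X\be_b}{\be_c}$,
\[
\Xi^*D\,\Xi=-i\sum_a\sigma_a\Big(\be_a-\frac14\sum_{b,c}\omega_{bc}(\be_a)\sigma_b\sigma_c\Big).
\]
Only the terms with $a,b,c$ distinct contribute to the Hermitian part of $Q$, and conjugation by $m^{1/2}$ adds an anti-Hermitian matrix. So on $\gamma_1$
\[
\Re\cip{e_-}{Qe_-}=-\tfrac12\big(\omega_{23}(\be_1)+\omega_{31}(\be_2)+\tau\big).
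\]
The $j^\mu$ are the components of the vector field $-\be_3$. As $\nabla$ is torsion free, on $\gamma_1$
\begin{align*}
\partial_xj^y&=\cip{[\be_3,\partial_x]}{\be_2}=\tau+\omega_{23}(\be_1),\\
\partial_yj^x&=\cip{[\be_3,\partial_y]}{\be_1}=-\tau-\omega_{31}(\be_2).
\end{align*}
Inserting these in \eqref{eq:p} gives $\tau/2$.
\end{proof}

\subsection{Continuity properties}
For $f\in L^2([0,\ell])$, let $J_{\ua}f$ be the spinor with local form
\[
c_{\alpha_1}\chi(\rho)\,\rho^{-\alpha_1}f(s)\,e_-,
\]
where $c_{\alpha_1}>0$ makes $J_{\ua}$ an isometry. Since $\rho^{-2}$ is not integrable at the origin of $\C$, we have $c_{\alpha_1}\to0$ as $\alpha_1\to1$. In this limit, therefore,
\begin{equation}\label{eq:J}
\norm{1_{\{\rho>\eps\}}J_{\ua}}\to0\quad\text{for every }\eps>0,\qquad J_{\ua}^*\to0\ \text{strongly}.
\end{equation}

\begin{theorem}[Norm-resolvent limit]\label{thm:cont}
Let $(L_t)$ be a segment. Suppose that $t_n\to t$ and that $\ua^{(n)}\in[0,1)^K$ converges to $\ua\in[0,1]\times[0,1)^{K-1}$. Put $H_n=H(L_{t_n},\ua^{(n)})$.
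\begin{itemize}
\item If $\alpha_1=1$, put $H=H(L_t,(0,\ua'))$, $\cT=\cT(L_t,\ua')$ and $J_n=J_{\ua^{(n)}}$.
\item If $\alpha_1<1$, put $H=H(L_t,\ua)$, and let $\cT$ and $J_n$ be defined on the space $\{0\}$.
\end{itemize}
Then
\begin{equation}\label{eq:limit}
\norm{(H_n-i)^{-1}-(H-i)^{-1}-J_n(\cT-i)^{-1}J_n^*}\to0 .
\end{equation}
\end{theorem}

This is also proved in Section~\ref{sec:proofs}. We will use it through the following general fact.

\begin{lemma}\label{lem:abstract}
Let $H_n$, $H$ and $\cT$ be self-adjoint operators with compact resolvent. Let $J_n$ be isometries with $J_n^*\to0$ strongly, and assume \eqref{eq:limit}.
\begin{enumerate}
\item For every $\varphi\in C_0(\R)$, $\norm{\varphi(H_n)-\varphi(H)-J_n\varphi(\cT)J_n^*}\to0$.
\item Let $I$ be a compact interval with endpoints outside $\spec H\cup\spec\cT$. For large $n$, $H_n$ has as many eigenvalues in $I$ as $H\oplus\cT$.
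\item If $V$ is bounded and symmetric and $VJ_n=0$, then \eqref{eq:limit} also holds for $H_n+V$ and $H+V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\varphi(H)$ is compact, $\norm{J_n^*\varphi(H)}\to0$. Hence the functions for which (1) holds form a closed $*$-subalgebra of $C_0(\R)$. It contains $(\lambda-i)^{-1}$, so the Stone--Weierstrass theorem applies.

(2) Apply (1) to a function equal to $1$ near $\partial I$ and to $0$ on $\spec H\cup\spec\cT$. This shows that $H_n$ has no spectrum near $\partial I$ for large $n$, so (1) extends to $\varphi=1_I$. The finite rank projections $1_I(H)$ and $J_n1_I(\cT)J_n^*$ have a product tending to zero in norm. Their sum is thus within $o(1)$ of a projection whose rank is the sum of their ranks. Projections at distance less than $1$ have equal rank.

(3) Let $G_n=(H_n-i)^{-1}$ and $K_n=(H-i)^{-1}+J_n(\cT-i)^{-1}J_n^*$. Let $G_n^V$ and $K_n^V$ be the same expressions for $H_n+V$ and $H+V$. The resolvent identity and $VJ_n=0$ give $G_n^V=(1-G_n^VV)G_n$ and $K_n^V=K_n(1-VK_n^V)$. Therefore
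\[
G_n^V-K_n^V=(1-G_n^VV)(G_n-K_n)(1-VK_n^V)\to0.\qedhere
\]
\end{proof}

\section{Spectral flow on the torus of fluxes}

\subsection{Definition of the spectral flow}\label{sec:defsf}
A \emph{bump function} is a smooth even function $\varphi$ with support $[-b,b]$ and $\varphi'>0$ on $(-b,0)$. A family of self-adjoint operators $H_q$ is \emph{bump-continuous} if it is strong resolvent continuous and if, near each value of $q$, $\varphi(H_q)$ is norm continuous for some bump function $\varphi$ \cite{Wa,PSS2}.

The spectral flow depends only on the spectra, so we define it for them. Let $\Lambda(q)$ be a family of locally finite subsets of $\R$ with multiplicities. Call it \emph{continuous} if $\#(\Lambda(q)\cap I)$ is constant near $q_0$ whenever $I$ is a compact interval with endpoints outside $\Lambda(q_0)$. For a continuous path, choose a subdivision $q_0<\dots<q_N$ and levels $\mu_j>0$ with $\pm\mu_j\notin\Lambda(q)$ on $[q_{j-1},q_j]$. Set
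\begin{equation}\label{eq:sf}
\Sf\Lambda=\sum_{j=1}^N\Big(\#\big(\Lambda(q_j)\cap[0,\mu_j]\big)-\#\big(\Lambda(q_{j-1})\cap[0,\mu_j]\big)\Big).
\end{equation}
This is independent of the choices, since the number of points between two permitted levels is constant. For a bump-continuous loop, the spectral flow of \cite{Ph,Wa,PSS2} is given by the same formula with small levels $\mu_j$.

The flow is additive under concatenation and under unions with multiplicity, written $\sqcup$. We also need two further properties.
\begin{itemize}
\item[(a)] For a continuous family on a square, the flow around the boundary is zero. To see this, cut the square into small squares on each of which one level is permitted.
\item[(b)] If every $\Lambda(q)$ is symmetric about $0$, and $0$ has the same multiplicity at both ends, then $\Sf\Lambda=0$. Indeed, twice the number of points in $[0,\mu]$ is the number in $[-\mu,\mu]$ plus the multiplicity of $0$.
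\end{itemize}

For admissible $L$ and $\ua'\in[0,1)^{K-1}$, define the \emph{completed path}
\[
\Lambda(\alpha_1)=\begin{cases}\spec H(L,(\alpha_1,\ua')),&0\le\alpha_1<1,\\ \spec H(L,(0,\ua'))\sqcup\spec\cT(L,\ua'),&\alpha_1=1.\end{cases}
\]
It is continuous by Theorem~\ref{thm:cont} and Lemma~\ref{lem:abstract}(2). We denote its flow by $F(L,\ua')$.

\subsection{Computing the spectral flow}

\subsubsection{Deformations}

\begin{proposition}[Invariance]\label{prop:deform}
Let $(L_t)$ be a segment and $\ua'(t)$ a continuous path in $[0,1)^{K-1}$. Then $F(L_t,\ua'(t))-\lfloor\nu(L_t,\ua'(t))\rfloor$ does not depend on $t$.
\end{proposition}

\begin{proof}
Write $F_t$, $\nu_t$ and $\cT_t$ for short. By Theorem~\ref{thm:cont}, Lemma~\ref{lem:abstract}(2) and \eqref{eq:specT}, the completed paths form a continuous family $\Lambda(\alpha_1,t)$ on $[0,1]^2$. Since $\Lambda(1,t)=\Lambda(0,t)\sqcup\spec\cT_t$, property (a) gives
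\[
F_t-F_0=\Sf\big((\spec\cT_{t'})_{t'\in[0,t]}\big)=\lfloor\nu_t\rfloor-\lfloor\nu_0\rfloor .\qedhere
\]
\end{proof}

\subsubsection{Reflection in a Seifert surface}

\begin{proposition}[A symmetric operator]\label{prop:reflect}
Let $K=1$. There is a segment from $D$ to an operator $L$ with $\nu(L)=\frac12$ and $F(L)=0$.
\end{proposition}

\begin{proof}
{\bf Step 1: the reflection.}
Let $C\psi=i\sigma_2\overline\psi$ be the charge conjugation. It commutes with $SU(2)$, anticommutes with $\sigma(\omega)$ for real $\omega$, and satisfies $C^2=-1$. Let $r$ be the map $y\mapsto-y$ of $\cN$. Let $r^*$ be the unitary operator on $L^2(\cN)^2$ given by composition with $r$ times the square root of its Jacobian. Put
\[
R=-i\sigma(\bN)\,C\,r^*,
\]
where the matrix $\sigma(\bN)$ is evaluated at the foot point in $\Sigma$.

The operator $R$ is an antiunitary involution. On $\Sigma$ it commutes with $\sigma(\omega)$ for real tangential $\omega$ and anticommutes with $\sigma(\bN)$. Consequently $RDR$ is a symmetric differential operator on $\cN$ whose symbol on $\Sigma$ is $-\sigma$. Also, $w_1\circ r=\overline w_1$ gives
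\begin{equation}\label{eq:RW}
R(W_{\alpha_1}\phi)=e^{-2\pi i\alpha_1}W_{\alpha_1}R\phi ,
\end{equation}
and $R$ preserves the condition $\sigma(\bT)\phi=-\phi$ on $\gamma_1$.

\smallskip
{\bf Step 2: the segment.}
Take $h\in C_c^\infty(\cN;[0,1])$ equal to $1$ near $S$, and put
\[
L_t=D-\tfrac t2\,h\,(D+RDR)\,h .
\]
The symbol of $D+RDR$ vanishes on $\Sigma$. So all $L_t$ are admissible if $h$ is supported close enough to $S$. On an $r$-invariant neighbourhood $\cN'$ of $S$, the operator $L=L_1$ equals $\frac12(D-RDR)$. Thus
\begin{equation}\label{eq:anti}
RL=-LR\quad\text{on }\cN'.
\end{equation}

In the local form with $\alpha_1=0$, $R$ is the map $u(s,z)\mapsto\overline{u(s,\overline z)}$. Hence \eqref{eq:anti} says that replacing $z$ by $\overline z$ turns $B^x$, $B^y$, $Q$ into $\overline{B^x}$, $-\overline{B^y}$, $-\overline Q$. In particular, $j^x$ is even in $y$, while $j^y$ and $\Re\cip{e_-}{Qe_-}$ are odd. By \eqref{eq:p}, $p=0$ and $\nu(L)=\frac12$.

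\smallskip
{\bf Step 3: a global symmetry.}
The reflection exists only near $S$, but it can be extended after doubling the space. Let $\overline\cH$ be $\cH$ with the opposite complex structure. On $\cH\oplus\overline\cH$ consider
\[
\bbH_{\alpha_1}=H(L,\alpha_1)\oplus\big(-H(L,0)\big),
\]
which has the core $W_{\alpha_1}\cC\oplus C^\infty(\S^3)^2$. Choose smooth real functions $h_1,h_2$ on $\S^3$, even in $y$ on $\cN$, such that $h_1^2+h_2^2=1$, $h_1=1$ near $S$, and $h_1$ is supported in $\cN'$. Then
\begin{equation}\label{eq:U}
U=\begin{pmatrix}h_1R&h_2\\h_2&-h_1R\end{pmatrix}
\end{equation}
is an antiunitary involution of $\cH\oplus\overline\cH$. It preserves the core, by \eqref{eq:RW} and because $h_2=0$ near $S$. On the core, \eqref{eq:anti} yields
\[
U\bbH_{\alpha_1}+\bbH_{\alpha_1}U=\begin{pmatrix}[L,h_1]R&[L,h_2]\\-[L,h_2]&[L,h_1]R\end{pmatrix}.
\]
The right side is bounded, is independent of $\alpha_1$, and annihilates spinors supported near $S$. The same is then true of the complex linear symmetric operator
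\[
V=-\tfrac12\big(\bbH_{\alpha_1}+U\bbH_{\alpha_1}U\big).
\]
Now $\bbH_{\alpha_1}+V=\frac12(\bbH_{\alpha_1}-U\bbH_{\alpha_1}U)$ anticommutes with $U$. Its spectrum is therefore symmetric about $0$.

\smallskip
{\bf Step 4: the flow.}
Take $\delta$ so small that $V$ annihilates the range of $J_{\alpha_1}$. For $t\in[0,1]$ put
\[
\widehat\Lambda(\alpha_1,t)=\begin{cases}\spec(\bbH_{\alpha_1}+tV),&0\le\alpha_1<1,\\ \spec(\bbH_0+tV)\sqcup\spec\cT(L),&\alpha_1=1.\end{cases}
\]
This family is continuous on $[0,1]^2$, by Theorem~\ref{thm:cont}, Lemma~\ref{lem:abstract}(2)--(3) and the boundedness of $V$. The sides $\alpha_1=0$ and $\alpha_1=1$ differ by a constant set. By (a), the paths at $t=0$ and at $t=1$ have the same flow.

At $t=0$ the flow is $F(L)$, since the second summand of $\bbH_{\alpha_1}$ is constant. At $t=1$ it is zero by (b), since $\spec\cT(L)=\frac{2\pi}\ell(\Z+\frac12)$ is symmetric and does not contain $0$.
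\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:deform} to $D+t\sigma(A)$ with the fluxes $t\ua'$. At $t=0$ the knots $\gamma_2,\dots,\gamma_K$ can be deleted, by Theorem~\ref{thm:sa}(2). Then apply it to the segment of Proposition~\ref{prop:reflect}. With $\nu=\nu(D+\sigma(A),\ua')$, we obtain
\[
F(D+\sigma(A),\ua')-\lfloor\nu\rfloor=0-\lfloor\tfrac12\rfloor=0 .
\]
The value of $\nu$ is given by Proposition~\ref{prop:nu}.

It remains to compare the completed path with the loop. By Theorem~\ref{thm:cont}, the loop is norm-resolvent continuous for $\alpha_1\in[0,1)$. By Lemma~\ref{lem:abstract}(1) and \eqref{eq:J}, it is strong resolvent continuous as $\alpha_1\to1$, and for every bump function $\varphi$
\[
\lim_{\alpha_1\to1}\norm{\varphi(\cD_{(\alpha_1,\ua')})-\varphi(\cD_{(0,\ua')})}=\norm{\varphi(\cT)} .
\]
If $\nu\in\Z$, then $0\in\spec\cT$ and the limit is $\varphi(0)>0$. So the loop is not bump-continuous.

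If $\nu\notin\Z$, the limit is zero when $\varphi$ has small support, and the loop is bump-continuous. With small levels $\mu_j$, the eigenvalues of $\cT$ do not enter \eqref{eq:sf}. The spectral flow of the loop is thus $F(D+\sigma(A),\ua')=\lfloor\nu\rfloor$.\qed

\section{Proofs of Theorems~\ref{thm:sa} and~\ref{thm:cont}}\label{sec:proofs}

\subsection{The model case}
Let $\alpha\in[0,1)$ and $\nabla^\alpha=\d+i\alpha\,\d\theta$. In $L^2([0,\ell]\times\C)^2$ consider
\[
M=-i\sigma_3\partial_s+M_\perp,\qquad M_\perp=-i(\sigma_1\nabla^\alpha_x+\sigma_2\nabla^\alpha_y).
\]
The domain $\cC^0$ consists of the functions $u=\rho^{-\alpha}\phi$, where $\phi$ is smooth, antiperiodic in $s$ and compactly supported in $z$, and $\phi(s,0)\in\C e_-$. Near a knot, these are exactly the local forms of the elements of $W_{\ua}\,\cC$.

Every operator of the form \eqref{eq:Lloc} that is formally symmetric off the axis is symmetric on such functions. Indeed, $\cip{e_-}{\sigma_1e_-}=\cip{e_-}{\sigma_2e_-}=0$, so the boundary term on $\{\rho=\eps\}$ is $O(\eps^{2-2\alpha})$. This applies to $M$ and $M_\perp$, and shows that $L$ is symmetric on $W_{\ua}\,\cC$.

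\begin{lemma}\label{lem:model}
The operator $M$ is essentially self-adjoint on $\cC^0$. Every $u=\rho^{-\alpha}\phi\in\cC^0$ satisfies
\begin{align}
\norm{Mu}^2&=\norm{\partial_su}^2+\norm{M_\perp u}^2,\label{eq:split}\\
\norm{\rho\nabla^\alpha u}&\le\norm{\rho Mu}+2\norm u.\label{eq:weight}
\end{align}
If $u$ is supported in $\rho<1$ and $\eps\le1$, then
\begin{equation}\label{eq:mass1}
\int_{\rho<\eps}|u|^2\le\norm{Mu}^2\int_0^\eps\rho^{1-2\alpha}|\log\rho|\,\d\rho .
\end{equation}
If in addition $\alpha\ge\frac12$, then
\begin{equation}\label{eq:mass2}
\int_{\rho<\eps}|u-\rho^{-\alpha}\phi(s,0)|^2\le\norm{Mu}^2\int_0^\eps\rho\,(1+|\log\rho|)\,\d\rho .
\end{equation}
\end{lemma}

\begin{proof}
After Fourier expansion in $s$, the term $-i\sigma_3\partial_s$ is bounded on each mode. So for essential self-adjointness it suffices to consider $M_\perp$ in $L^2(\C)^2$, where the computation is standard (cf.\ \cite{Ta}). The operator and its domain split into the sectors $(f(\rho)e^{i(n-1)\theta},g(\rho)e^{in\theta})$, $n\in\Z$, on which
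\begin{equation}\label{eq:sector}
M_\perp:(f,g)\longmapsto-i\Big(g'+\frac{n+\alpha}\rho g,\ f'-\frac{n+\alpha-1}\rho f\Big).
\end{equation}
A solution with eigenvalue $\pm i$ that is square integrable at infinity is a multiple of $(\pm K_{n+\alpha-1},K_{n+\alpha})$, with the modified Bessel functions $K$. It is square integrable at $0$ only if $n=0$ and $\alpha>0$. In that case Green's formula against $\chi\rho^{-\alpha}e_-$ has a boundary term proportional to $\lim_{\rho\to0}\rho^{1-\alpha}K_{1-\alpha}(\rho)\ne0$. So the solution is not in the domain of the adjoint, and both deficiency indices vanish.

The symmetric operator $-i\sigma_3\partial_s$ preserves $\cC^0$ and anticommutes with $M_\perp$. This gives \eqref{eq:split}.

Call a compactly supported $\eta$, smooth off the axis, \emph{regular} if $\eta=O(\rho^{1-\alpha})$ and $\d\eta=O(\rho^{-\alpha})$. For regular $\eta$,
\[
\norm{M\eta}=\norm{\nabla^\alpha\eta},\qquad\norm{M_\perp\eta}^2=\norm{\nabla_x^\alpha\eta}^2+\norm{\nabla_y^\alpha\eta}^2\ge\norm{\partial_\rho\eta}^2 .
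\]
For $\eta$ vanishing near the axis this follows by integration by parts, as $\nabla^\alpha$ is flat. In general, cutting $\eta$ off at $\rho\sim\eps$ changes $\nabla^\alpha\eta$ by $O(\eps^{1-\alpha})$ in $L^2$. Taking $\eta=\rho u$ gives \eqref{eq:weight}.

Let $v(s,\rho)$ be the mean of $\cip{e_-}\phi$ over $\theta$, and write $u=\rho^{-\alpha}ve_-+\eta$. Then $\eta$ is regular, and the two terms are orthogonal on each circle around the axis. By \eqref{eq:sector}, their images under $M_\perp$ are orthogonal too, and
\[
\norm{\rho^{-\alpha}\partial_\rho v}^2+\norm{\partial_\rho\eta}^2\le\norm{M_\perp u}^2\le\norm{Mu}^2 .
\]
Put $E(s)=\int_0^1|\partial_\rho v|^2\rho^{1-2\alpha}\d\rho$. The Cauchy--Schwarz inequality along rays, from $\rho$ to $1$ in the first two cases and from $0$ to $\rho$ in the third, gives
\begin{gather*}
|\eta|^2\le|\log\rho|\int_0^1|\partial_\rho\eta|^2\rho'\,\d\rho',\qquad|v|^2\le|\log\rho|\,E(s),\\
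|v-v(s,0)|^2\le\rho^{2\alpha}E(s)\quad\text{if }\alpha\ge\tfrac12 .
\end{gather*}
Since $v(s,0)e_-=\phi(s,0)$, integration over $\rho<\eps$ yields \eqref{eq:mass1} and \eqref{eq:mass2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sa}}
Constants in this proof are uniform for $\ua\in[0,1)^K$ and for $L$ in a given segment. Near $\gamma_k$, let $P$ be the difference between \eqref{eq:Lloc} and $M$ (with $\alpha=\alpha_k$), multiplied on both sides by $\chi(\rho/3)$. It is symmetric on $\cC^0$, and its first order coefficients are $O(\rho)$. By \eqref{eq:weight},
\[
\norm{Pu}\le C\delta\norm{Mu}+C_\delta\norm u .
\]
Take $C\delta\le\frac12$. By the Kato--Rellich theorem, $M+P$ is essentially self-adjoint on $\cC^0$. It coincides with \eqref{eq:Lloc} for $\rho\le3\delta$. Hence, if $\psi\in W_{\ua}\,\cC$ and $u$ is the local form of $\chi\psi$,
\begin{equation}\label{eq:graph}
\norm{Mu}\le C'\big(\norm{L\psi}+\norm\psi\big).
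\end{equation}
Away from $\gamma$, the operator $e^{-i\ua\cdot\vartheta}Le^{i\ua\cdot\vartheta}=L+\sum_k\alpha_k\sigma_L(\d\vartheta_k)$ is elliptic with smooth coefficients. So on every compact subset of $\S^3\setminus\gamma$, the $H^1$ norm of $e^{-i\ua\cdot\vartheta}\psi$ is also bounded by a multiple of $\norm{L\psi}+\norm\psi$.

Let $\psi$ be in the domain of the adjoint of $L$ on $W_{\ua}\,\cC$, and let $\chi_k$ be the cut-off $\chi$ around $\gamma_k$. The local form of $\chi_k\psi$ lies in $\dom(M+P)^*$. It is therefore a graph limit of elements of $\cC^0$, which we may cut off to $\rho<3\delta$. So $\chi_k\psi\in\dom H(L,\ua)$. The remainder $\psi-\sum_k\chi_k\psi$ is in this domain by elliptic regularity. This proves essential self-adjointness.

A graph bounded sequence in $W_{\ua}\,\cC$ is precompact in $L^2_{\mathrm{loc}}(\S^3\setminus\gamma)$ by Rellich's theorem. By \eqref{eq:graph} and \eqref{eq:mass1}, its mass near $\gamma$ is uniformly small. So the resolvent is compact.

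For (1), let $\psi\in W_{\ua}\,\cC$. By \eqref{eq:jump} and \eqref{eq:LW}, $\psi$ lies in the domain of the adjoint of the minimal operator. Near $\gamma$, $(1+\sigma(\bT))\psi$ is $W_{\ua}$ times a smooth spinor vanishing on $\gamma$, so it is $H^1$ off the surfaces. Thus the self-adjoint operator $\cD_{\ua}$ extends an essentially self-adjoint one, and equals its closure.

For (2), deleting $\gamma_k$ only enlarges $W_{\ua}\,\cC$, and both operators are essentially self-adjoint. The local forms near $\gamma_k$ are smooth when $\alpha_k=0$. Logarithmic cut-offs approximate them in $H^1$ by functions vanishing near the axis.\qed

\subsection{Proof of Theorem~\ref{thm:cont}}
Let $g_n$ be a bounded sequence in $\cH$, and put $\psi_n=(H_n-i)^{-1}g_n$. It suffices to find a subsequence along which
\begin{equation}\label{eq:goal}
\psi_n-(H-i)^{-1}g_n-J_n(\cT-i)^{-1}J_n^*g_n\to0 .
\end{equation}

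{\bf Step 1: compactness.}
We claim that along a subsequence
\begin{equation}\label{eq:decomp}
\psi_n=\psi+J_nf+o(1)
\end{equation}
in norm, for some $\psi$ and $f$. For this we may assume that $\psi_n\in W_{\ua^{(n)}}\cC$, after a change that is $o(1)$ in graph norm. As in the previous proof, $(\psi_n)$ is precompact away from $\gamma$, and its mass is uniformly small near each knot with limiting flux $\alpha_k<1$. This proves the claim if $\alpha_1<1$.

Let $\alpha_1=1$. Write $a_n=\alpha_1^{(n)}$ and $c_n=c_{a_n}$, and let $u_n=\rho^{-a_n}\phi_n$ be the local form of $\chi\psi_n$ near $\gamma_1$. Define $f_n$ by $c_nf_n(s)e_-=\phi_n(s,0)$, and put $r_n=\psi_n-J_nf_n$. By \eqref{eq:graph} and \eqref{eq:mass2}, $r_n$ is bounded in $L^2(\rho<\delta)$ and has uniformly small mass near $\gamma_1$.

By \eqref{eq:J}, it follows that $f_n$ is bounded, and then that $J_nf_n\to0$ away from $\gamma_1$. So $(r_n)$ is precompact, and we may assume $r_n\to\psi$. Again by \eqref{eq:J},
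\[
f_n-J_n^*\chi\psi_n=J_n^*(1-\chi)J_nf_n-J_n^*\chi r_n\to0 .
\]
In the local form $J_n^*$ commutes with $\partial_s$. So $J_n^*\chi\psi_n$ is bounded in $H^1([0,\ell])$, by \eqref{eq:split} and \eqref{eq:graph}. A subsequence of $(f_n)$ therefore converges, which proves \eqref{eq:decomp}.

We pass to a further subsequence with weak limits $g_n\rightharpoonup g$ and $J_n^*g_n\rightharpoonup\tilde g$.

\smallskip
{\bf Step 2: identification of $\psi$.}
Let $\phi\in\cC$. If $\alpha_1=1$, assume that $\phi$ vanishes near $\gamma_1$. Put $\eta_n=W_{\ua^{(n)}}\phi$ and $\eta=W_{\ua}\phi$. By Theorem~\ref{thm:sa}, the spinors $\eta$ form a core for $H$. For $\alpha_1=1$ this uses part (2), and the fact that $\overline w_1^{\,-1}$ is smooth and non-zero off $\gamma_1$.

By \eqref{eq:LW} and dominated convergence, $\eta_n\to\eta$ and $H_n\eta_n\to H\eta$. Since $J_nf\rightharpoonup0$, the identity $\cip{(H_n+i)\eta_n}{\psi_n}=\cip{\eta_n}{g_n}$ gives $\cip{(H+i)\eta}\psi=\cip\eta g$ in the limit. Hence $\psi=(H-i)^{-1}g$.

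\smallskip
{\bf Step 3: identification of $f$.}
Let $\alpha_1=1$, and let $h(s)$ be smooth and antiperiodic. Then $J_nh\in W_{\ua^{(n)}}\cC$. The local form of $H_nJ_nh$ is $c_n\rho^{-a_n}b_n$, where
\[
b_n=\Big(-i\sum_\mu B^\mu\partial_\mu+Q+ia_n\frac{B^x-iB^y}{\overline z}\Big)(\chi he_-)
\]
and the coefficients are those of $H_n$. As in \eqref{eq:LW}, $b_n$ is uniformly bounded. So $H_nJ_nh$ is bounded in $\cH$ and tends to zero away from $\gamma_1$. Thus $H_nJ_nh\rightharpoonup0$.

On the axis, $j^s=-1$ and $j^x=j^y=0$. By Taylor's formula, the mean of $\cip{e_-}{b_n}$ over $\theta$ is
\[
ih'+\Big[\cip{e_-}{Qe_-}+ia_n\partial_{\overline z}(j^x-ij^y)\Big]_{z=0}h+O(\rho).
\]
Here
\[
i\partial_{\overline z}(j^x-ij^y)=\tfrac12(\partial_xj^y-\partial_yj^x)+\tfrac i2(\partial_xj^x+\partial_yj^y).
\]
Symmetry of \eqref{eq:Lloc} means $Q-Q^*=-i\sum_\mu\partial_\mu B^\mu$. On the axis this gives $\Im\cip{e_-}{Qe_-}=-\frac12(\partial_xj^x+\partial_yj^y)$. So, as $a_n\to1$, the imaginary parts cancel and the square bracket converges uniformly to the function $p$ of \eqref{eq:p}.

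The probability measures $c_n^2\chi^2\rho^{-2a_n}\d x\,\d y$ are rotation invariant and concentrate at $0$. Hence $J_n^*H_nJ_nh\to\cT h$. Now insert \eqref{eq:decomp} in
\[
\cip{(H_n+i)J_nh}{\psi_n}=\cip h{J_n^*g_n}.
\]
In the limit we get $\cip{(\cT+i)h}f=\cip h{\tilde g}$, so $f=(\cT-i)^{-1}\tilde g$.

\smallskip
The resolvents of $H$ and $\cT$ are compact. Therefore $(H-i)^{-1}g_n\to\psi$ and $(\cT-i)^{-1}J_n^*g_n\to f$ in norm, and \eqref{eq:decomp} gives \eqref{eq:goal}.\qed

\appendix
\section{The Seifert frame and the writhe}

Both facts below are classical, and both also appear in \cite[Appendix~A]{PSS2}.

\begin{lemma}\label{lem:frame}
Let $\gamma$ be a knot with Seifert surface $S$, and let $\tau=\cip{\nabla_{\bT}\bS}{\bN}$.
\begin{enumerate}
\item Relative to $(E_1,E_2,E_3)$, the Seifert frame is a non-contractible loop in $SO(3)$. Its lifts to $SU(2)$ are thus antiperiodic.
\item $\int_\gamma\tau\,\d s=-2\pi\Wr(\gamma)$.
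\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tangent bundle of $S$ is trivial. A positive orthonormal frame of it, completed by $\bN$, defines a map $S\to SO(3)$. Its restriction to $\gamma$ is contractible, because $\gamma$ is a product of commutators in $\pi_1(S)$ and $\pi_1(SO(3))=\Z/2$ is abelian. The Seifert frame differs from this frame by a rotation about $\bN$. By the Poincar\'e--Hopf theorem, the number of turns of the rotation is, up to sign, the Euler characteristic $1-2\operatorname{genus}(S)$. This number is odd.

(2) Under a conformal change of metric, $\nabla_XY$ changes by a combination of $X$, $Y$ and a term proportional to $\cip XY$. So the form $\tau\,\d s$ is unchanged, and we may compute in $\R^3$. The C\u alug\u areanu--White--Fuller formula \cite{Ca,Wh,Fu} states that, for a unit normal field $n$ along a smooth knot in $\R^3$ and small $\eps>0$,
\[
\link(\gamma,\gamma+\eps n)=\Wr(\gamma)+\frac1{2\pi}\int_\gamma\cip{n'}{\bT\times n}\,\d s .
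\]
For $n=\bN$ the integrand is $\tau$. The left side is zero, since the displaced curve misses $S$.
\end{proof}

\end{document}
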